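\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of posterior consistency for\\ Bayesian mixed multinomial logit choice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the consistency theorem of De Blasi, James and Lau (2010) for the mixed multinomial logit (MMNL) model with a nonparametric prior on the mixing distribution. We show that an $L_1$-type discrepancy between choice probabilities is always detected by the mean of one of finitely many logit kernels. Consistency then follows from the law of large numbers and Hoeffding's inequality, with no sieves, entropy estimates or summability conditions. The argument also proves more than the original statement. The tail condition on the prior is removed, compactness of the covariate space is relaxed to a finite first moment, and panel data are covered.
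\end{abstract}

\section{Introduction}\label{sec:intro}

In a random utility model, an individual picks the most valuable alternative from a finite set $\C=\{1,\ldots,J\}$. Alternative $j$ has covariates $\x_j\in\R^p$ and utility $\x_j'\beta+\varepsilon_j$, where $\beta\in\R^p$ describes the individual's tastes. Independent Gumbel errors give the multinomial logit model of McFadden (1974). If, in addition, tastes vary over the population according to a distribution $G$, one obtains the mixed multinomial logit (MMNL) model
\begin{equation}\label{eq:mmnl}
\mathrm P(\{j\}\mid G,\x)=\int_{\R^p}\frac{\exp(\x_j'\beta)}{\sum_{l\in\C}\exp(\x_l'\beta)}\,G(\dd\beta),
\qquad j\in\C,
\end{equation}
where $\x=(\x_1,\ldots,\x_J)$. The approximation results of McFadden and Train (2000) give good reason to leave $G$ unrestricted.

De Blasi, James and Lau (2010), henceforth DJL, put a nonparametric prior on $G$ and established posterior consistency for the choice probabilities. Theirs is the only proof of this result that we know of. It bounds the likelihood on each set of a countable cover by a recursion in Hellinger affinities. It then sums the square roots of the prior masses of these sets, by means of a tail condition on the prior and a three-step entropy calculation. A separate equicontinuity argument provides Kullback--Leibler support.

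Here we replace the countable cover, the recursion, the summation and the entropy calculation by two observations. First, every sequence of logit kernels has a pointwise convergent subsequence, even when the coefficients diverge. Second, the squared $L_2$-distance between two mixtures is at most twice the largest difference between the means they assign to a single kernel. Together, these show that only finitely many sample averages need to be watched. Kullback--Leibler support, in turn, is an application of dominated convergence. Beyond textbook measure theory, the proof uses only the strong law of large numbers and Hoeffding's inequality.

Section~\ref{sec:model} sets up the model, reviews related work and states the theorem. Section~\ref{sec:panel} gives the version for panel data. The proofs are in Section~\ref{sec:proof}.

\section{Bayesian MMNL models}\label{sec:model}

Let $\mathbb P$ be the set of probability measures on $\R^p$, with the (metrizable) weak topology and its Borel sets. The Bayesian model draws $\tilde G$ from a prior $\pp$ on $\mathbb P$ and then, given $\tilde G$ and the covariates, draws the choices independently from \eqref{eq:mmnl} with $G=\tilde G$. The prior predictive distribution of the tastes is $H(\cdot)=\int G(\cdot)\,\pp(\dd G)$.

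\subsection{Posterior consistency}

Schwartz (1965) showed that a prior which charges all Kullback--Leibler neighborhoods of the truth gives a weakly consistent posterior. Consistency in $L_1$ usually calls for more: either entropy bounds on sieves (Barron, Schervish and Wasserman (1999); Ghosal, Ghosh and Ramamoorthi (1999)) or summable square roots of prior masses (Walker (2004); Lijoi, Pr\"unster and Walker (2005)). DJL take the second route. For general mixtures, Franssen, Nguyen and van der Vaart (2024) obtain consistency from compactification and identifiability assumptions of Kiefer--Wolfowitz type, or from a Glivenko--Cantelli property of the log-densities. For binary logit mixtures, Li, Zhang and Bing (2026) derive entropy bounds and rates for maximum likelihood over sieves of boundedly supported mixing distributions.

We return instead to Schwartz's original argument, and show that in the MMNL model it already yields the strong conclusion. Bariletto, Flores and Walker (2025) advocate this strategy for parametric models. The individual devices we use are also known. The subsequence argument in Lemma~\ref{lem:net} expresses the sequential compactness of the astral space of Dud\'ik, Schapire and Telgarsky (2022). The inequality behind Lemma~\ref{lem:finite} is familiar from the approximation of convex hulls in Hilbert space (Jones (1992); Barron (1993)). The bounds on the numerator and denominator of the posterior are Schwartz's; see Ghosal and van der Vaart (2017), Chapter~6. Our contribution is to combine them for the MMNL model, and each is proved below.

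Suppose that the pairs $(Y_i,\X_i)$, $i\ge1$, are i.i.d., that $\X_i$ has distribution $M$ on $\mathcal X\subset\R^{Jp}$, and that $Y_i$ given $\X_i$ follows \eqref{eq:mmnl} with $G=G_0\in\mathbb P$. ``Almost surely'' (a.s.) refers to this law. Let $\pp_n$ be the posterior after $n$ observations. Write $\q(\x;G)$ for the vector of the $J$ probabilities in \eqref{eq:mmnl}, write $|\cdot|$ for the Euclidean norm, and set
\[
d(G,G_0)=\int_{\mathcal X}|\q(\x;G)-\q(\x;G_0)|\,M(\dd\x).
\]

\begin{definition}
The prior $\pp$ is \emph{consistent at} $G_0$ when $\pp_n\{G:d(G,G_0)>\epsilon\}\to0$ a.s.\ for each $\epsilon>0$.
\end{definition}

Recall that $G_0$ is in the weak support of $\pp$ if all its open neighborhoods have positive prior mass.

\begin{theorem}\label{thm:main}
Assume that $G_0$ is in the weak support of $\pp$ and that $\int_{\mathcal X}|\x|\,M(\dd\x)<\infty$. Then $\pp$ is consistent at $G_0$. More precisely, for each $\epsilon>0$, almost surely,
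\[
\pp_n\{G:d(G,G_0)>\epsilon\}\le\exp(-n\epsilon^4/64)\qquad\text{for all large }n.
\]
\end{theorem}

Theorem~1 of DJL asserts consistency when $G_0$ is in the weak support of $\pp$, the set $\mathcal X$ is compact, and
\begin{itemize}
\item[(i)] $\mathrm P(\{j\}\mid G_0,\x)>0$ for all $j\in\C$ and $\x\in\mathcal X$;
\item[(ii)] $\int_{\R^p}|\beta|\,H(\dd\beta)<\infty$.
\end{itemize}
A distribution on a compact set has a finite first moment, so their theorem is contained in Theorem~\ref{thm:main}. Condition (i) holds automatically, because the integrand in \eqref{eq:mmnl} is positive. Condition (ii) is not needed.

\subsection{Illustration}

A Dirichlet process whose base measure has support $\R^p$ has weak support $\mathbb P$ (Ghosal and van der Vaart (2017), Chapter~4). The same is therefore true of any mixture of such processes. By Theorem~\ref{thm:main}, all these priors are consistent at every $G_0$, however heavy the tails of the base measure.

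This matters for default priors. For non-panel data, DJL use a normal base measure whose mean and covariance have a normal inverse Wishart distribution with $\nu_0$ degrees of freedom. In the usual parametrization, $H$ is then multivariate $t$ with $\nu_0-p+1$ degrees of freedom. Their simulations take $\nu_0=p=2$, so $H$ is a bivariate Cauchy distribution and (ii) fails. Theorem~\ref{thm:main} covers this prior.

\section{Extension to panel data}\label{sec:panel}

Suppose now that each individual makes a fixed number $T$ of choices with the same $\beta$. Thus $Y_i\in\C^T$, the covariates $\X_i$ have a distribution $M$ on $\R^{TJp}$, and individuals are i.i.d. The probability of the sequence $(j_1,\ldots,j_T)$ is
\begin{equation}\label{eq:panel}
\int_{\R^p}\prod_{t=1}^T\frac{\exp(\x_{j_tt}'\beta)}{\sum_{l\in\C}\exp(\x_{lt}'\beta)}\,G(\dd\beta).
\end{equation}
Let $\q(\x;G)$ be the vector of these $J^T$ probabilities, and define $d$ as before.

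\begin{corollary}\label{cor:panel}
Theorem~\ref{thm:main} holds as stated for the model \eqref{eq:panel}.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $z=(j,\x)$ and $Z_i=(Y_i,\X_i)$. Let $\mu$ be the product of counting measure on $\C$ and $M$, which is a finite measure. Define
\[
k_\beta(z)=\frac1{\sum_{l\in\C}\exp\{(\x_l-\x_j)'\beta\}},\qquad
q_G(z)=\int_{\R^p}k_\beta(z)\,G(\dd\beta).
\]
Both functions take values in $(0,1]$, and $q_G$ is the $\mu$-density of the law $Q_G$ of one observation. We write $Q_Gf$ for $\int f\,\dd Q_G$, and $q_0,Q_0$ for $q_{G_0},Q_{G_0}$. Since $k_\beta(z)$ is bounded and continuous in $\beta$, the value $q_G(z)$ is continuous in $G$. It is also continuous in $z$, hence jointly measurable.

Fix $\epsilon>0$, and put $A=\{G:d(G,G_0)>\epsilon\}$ and $\eta=\epsilon^2/4$. The first two lemmas reduce the study of $A$ to that of finitely many means.

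\begin{lemma}\label{lem:net}
There is a finite set $F\subset\R^p$ such that every $\beta\in\R^p$ satisfies $\int|k_\beta-k_b|\,\dd\mu\le\eta$ for some $b\in F$.
\end{lemma}

\begin{proof}
We claim that, for any linear subspace $V\subset\R^p$, every sequence $(\beta_m)$ has a subsequence along which $v'\beta_m$ converges in $[-\infty,\infty]$ for all $v\in V$. We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Write the orthogonal projection of $\beta_m$ on $V$ as $r_mu_m$, with $r_m\ge0$ and $u_m$ a unit vector in $V$. Pass to a subsequence with $r_m\to r\in[0,\infty]$ and $u_m\to u$. If $v\in V$ and $v'u\ne0$, then $v'\beta_m=r_m\,v'u_m\to r\,v'u$. The remaining $v$ form the smaller subspace $V\cap u^\perp$, to which the induction hypothesis applies.

Take $V=\R^p$. Along the resulting subsequence, the denominator of $k_{\beta_m}(z)$ converges in $[1,\infty]$ for every $z$. So $k_{\beta_m}$ converges pointwise and, being bounded, in $L_1(\mu)$. Hence no infinite sequence of kernels has all its mutual $L_1(\mu)$-distances larger than $\eta$. If $F$ did not exist, we could choose such a sequence one term at a time.
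\end{proof}

\begin{lemma}\label{lem:finite}
For every $G\in A$, there is a $b\in F$ with $|Q_Gk_b-Q_0k_b|>\eta$.
\end{lemma}

\begin{proof}
Let $f=q_G-q_0$ and $\psi(\beta)=\int k_\beta f\,\dd\mu=Q_Gk_\beta-Q_0k_\beta$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
4\eta<d(G,G_0)^2\le\int(q_G-q_0)f\,\dd\mu
=\int\psi\,\dd G-\int\psi\,\dd G_0\le2\sup_\beta|\psi(\beta)|.
\]
Thus $|\psi(\beta)|>2\eta$ for some $\beta$. Take the corresponding $b\in F$ from Lemma~\ref{lem:net}. Since $|f|\le1$, we have $|\psi(\beta)-\psi(b)|\le\eta$, so $|\psi(b)|>\eta$.
\end{proof}

With $\Lambda_n(G)=\prod_{i=1}^nq_G(Z_i)/q_0(Z_i)$, Bayes' formula reads
\[
\pp_n(A)=\frac{N_n}{I_n},\qquad
N_n=\int_A\Lambda_n\,\dd\pp,\qquad I_n=\int_{\mathbb P}\Lambda_n\,\dd\pp.
\]
Set $c=\eta^2/8$, so that $2c=\epsilon^4/64$. The theorem follows at once from the next two lemmas, which give $N_n/I_n\le e^{-2cn}$.

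\begin{lemma}\label{lem:den}
Almost surely, $I_n\ge e^{-cn}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $R$ so that $G_0$ belongs to $W=\{G:G\{|\beta|<R\}>1/2\}$. This set is open by the portmanteau theorem. For $|\beta|<R$ we have $k_\beta(z)\ge J^{-1}e^{-2R|\x|}$. So, for $G\in W$, both $q_G(z)$ and $q_0(z)$ lie between $(2J)^{-1}e^{-2R|\x|}$ and $1$, whence
\begin{equation}\label{eq:envelope}
\Bigl|\log\frac{q_0(z)}{q_G(z)}\Bigr|\le\log(2J)+2R|\x|.
\end{equation}
The right side is $Q_0$-integrable. By dominated convergence, $K(G)=Q_0\log(q_0/q_G)$ is continuous on $W$. Therefore $U=\{G\in W:K(G)<c\}$ is an open neighborhood of $G_0$, and $\pp(U)>0$.

Let $g(z)=\int\log\{q_0(z)/q_G(z)\}\,\pp(\dd G\mid U)$. By \eqref{eq:envelope} and Fubini's theorem, $g$ is $Q_0$-integrable and $Q_0g<c$. Jensen's inequality gives
\[
I_n\ge\pp(U)\int\Lambda_n(G)\,\pp(\dd G\mid U)\ge\pp(U)\exp\Bigl\{-\sum_{i=1}^ng(Z_i)\Bigr\},
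\]
and the strong law of large numbers completes the proof.
\end{proof}

For the numerator, we use the inequality of Hoeffding (1963): the average of $n$ i.i.d.\ variables with values in $[0,1]$ differs from its mean by more than $t>0$ with probability at most $2e^{-2nt^2}$.

\begin{lemma}\label{lem:num}
Almost surely, $N_n\le e^{-3cn}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $E_n$ be the event that
\[
\Bigl|\frac1n\sum_{i=1}^nk_b(Z_i)-Q_0k_b\Bigr|\le\frac\eta2\qquad\text{for all }b\in F.
\]
As $F$ is finite, the strong law shows that, almost surely, $E_n$ occurs for all large $n$. Now let $G\in A$ and take $b$ from Lemma~\ref{lem:finite}. On $E_n$, the average of the $k_b(Z_i)$ is more than $\eta/2$ away from $Q_Gk_b$. Hoeffding's inequality gives $Q_G^n(E_n)\le2e^{-n\eta^2/2}=2e^{-4cn}$.

Since $\Lambda_n(G)$ is the density of $Q_G^n$ with respect to $Q_0^n$, Fubini's theorem yields
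\[
\mathrm E\bigl[\mathbf 1_{E_n}N_n\bigr]=\int_AQ_G^n(E_n)\,\pp(\dd G)\le2e^{-4cn},
\]
where $\mathrm E$ is expectation under the true law. The series $\sum_ne^{3cn}\mathbf 1_{E_n}N_n$ therefore has finite expectation, so its terms tend to zero a.s. As $\mathbf 1_{E_n}=1$ eventually, the lemma is proved, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:panel}]
Replace $\C$ by $\C^T$ and $k_\beta$ by the product in \eqref{eq:panel}. Each of its $T$ factors converges pointwise along the subsequence found in Lemma~\ref{lem:net}, so the product does too. The right side of \eqref{eq:envelope} becomes $\log(2J^T)+2TR|\x|$. Nothing else changes.
\end{proof}

\begin{remark}
The theorem concerns choice probabilities, and the proof does not require $G_0$ to be identified. In general it is not. When $J=2$, we have $k_\beta+k_{-\beta}=1$, so every $G$ that is symmetric about the origin gives $\q(\x;G)=(1/2,1/2)$ for all $\x$. In particular, convergence in $d$ need not imply weak convergence of the mixing distributions. That implication is part of Lemma~1 of DJL, and it is not used here.
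\end{remark}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bariletto, N., Flores, B. and Walker, S.G. (2025). Posterior consistency in parametric models via a tighter notion of identifiability. arXiv:2504.11360.

Barron, A.R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} \textbf{39} 930--945.

Barron, A., Schervish, M.J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} \textbf{27} 536--561.

De Blasi, P., James, L.F. and Lau, J.W. (2010). Bayesian nonparametric estimation and consistency of mixed multinomial logit choice models. \emph{Bernoulli} \textbf{16} 679--704.

Dud\'ik, M., Schapire, R.E. and Telgarsky, M. (2022). \emph{Astral Space: Convex Analysis at Infinity}. arXiv:2205.03260.

Franssen, S., Nguyen, J. and van der Vaart, A. (2024). The Bernstein--von Mises theorem for semiparametric mixtures. arXiv:2412.00219.

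Ghosal, S., Ghosh, J.K. and Ramamoorthi, R.V. (1999). Posterior consistency of Dirichlet mixtures in density estimation. \emph{Ann. Statist.} \textbf{27} 143--158.

Ghosal, S. and van der Vaart, A. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge Univ. Press.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

Jones, L.K. (1992). A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. \emph{Ann. Statist.} \textbf{20} 608--613.

Li, M., Zhang, P. and Bing, X. (2026). Nonparametric maximum likelihood estimation for mixtures of logistic regressions. arXiv:2611.14445.

Lijoi, A., Pr\"unster, I. and Walker, S.G. (2005). On consistency of nonparametric normal mixtures for Bayesian density estimation. \emph{J. Amer. Statist. Assoc.} \textbf{100} 1292--1296.

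McFadden, D. (1974). Conditional logit analysis of qualitative choice behavior. In \emph{Frontiers in Econometrics} (P. Zarembka, ed.) 105--142. Academic Press.

McFadden, D. and Train, K. (2000). Mixed MNL models for discrete response. \emph{J. Appl. Econometrics} \textbf{15} 447--470.

Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{4} 10--26.

Walker, S.G. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.} \textbf{32} 2028--2043.

\endgroup
\end{document}
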